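\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
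\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\wvr}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Invariants of parahoric vacuum modules at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Feigin--Frenkel lifting theorem for every parahoric subalgebra of every twisted or untwisted affine Kac--Moody algebra: at the critical level, the endomorphism algebra of the parahoric vacuum module is commutative, and each classical invariant is the symbol of an endomorphism. In particular, the twisted Feigin--Frenkel center, which Panyushev and Yakimova expected to exist for some automorphisms of finite order, exists for all of them. For the modules induced from scalar generalized Verma modules, we also compute the character of the endomorphism algebra, and we exhibit an endomorphism which does not come from the center of the completed enveloping algebra.
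\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}\label{intro}

The Feigin--Frenkel center of a simple Lie algebra $\g$ is the algebra of $\g[t]$-invariants of the affine vacuum module at the critical level. It is a commutative subalgebra of $U(t^{-1}\g[t^{-1}])$, and Feigin and Frenkel \cite{FF} proved that every $\g[t]$-invariant of the symmetric algebra $S(\g[t,t^{-1}]/\g[t])$ is the symbol of one of its elements. This lifting property underlies the higher Gaudin Hamiltonians \cite{FFR} and the quantization of the Hitchin system \cite{BD}. It also holds with the Iwahori subalgebra in place of $\g[t]$; see \cite[Ch.~9]{F} and \cite{FT}. For an automorphism $\theta$ of $\g$ of finite order, Panyushev and Yakimova \cite{PY1} studied a $\theta$-twisted Poisson analogue of the center, and suggested that a twisted version of the center itself should exist at least for some $\theta$. In the recent paper \cite{PY2}, they constructed Poisson-commutative twisted analogues of the Feigin--Frenkel center and of the universal Gaudin subalgebra for arbitrary $\theta$.

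In this paper, we solve the lifting problem for all $\theta$. Let $\fL=\g[t,t^{-1}]^\theta$ and $\fp=\g[t]^\theta$. Every parahoric subalgebra of a twisted or untwisted loop algebra is of this form. Let $\Mc$ be the module of critical level induced from a character of the Levi factor of $\fp$. We show that $\End\Mc$ is commutative and that
\begin{equation}\label{main_intro}
\gr\End\Mc=S(\fL/\fp)^{\fp}.
\end{equation}

Our starting point is the method which Bagnoli, Ko\v{z}i\'c and Zhang \cite{BKZ} applied to twisted $h$-Yangians; see also \cite{KS}. One regards the twisted algebra as an algebra of creation operators and adds annihilation operators, so that it becomes a restricted module. The untwisted vertex algebra then acts on it, and the central elements at the critical level, applied to the unit, give commuting invariants. For Lie algebras, the Feigin--Frenkel center was used in related ways by Szczesny \cite{Sz}, Vicedo and Young \cite{VY} and Zhu \cite{Z}. The method lifts the subalgebra $\Ac$ generated by the coefficients of the invariant polynomials of $\g$. However, $\Ac$ can be smaller than $S(\fL/\fp)^\fp$. This happens already for the diagram involution of $E_6$; see Remark \ref{rem_E6}, and \cite{BK} for a related phenomenon in untwisted type $D$.

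To reach the remaining invariants, we show that the obstructions to lifting them define derivations of $S(\fL/\fp)^\fp$ with values in a first cohomology group, and that these derivations vanish on $\Ac$. All classical invariants are algebraic over $\Ac$, because affine Schubert varieties are projective. The cohomology group is torsion free, by an identity of the kind found by Fishel, Grojnowski and Teleman \cite{FGT} and extended by Slofstra \cite{Sl}. Hence all obstructions vanish. The argument is uniform and needs no description of the classical invariants by generators.

Our main result is Theorem \ref{thm_main}. It contains \eqref{main_intro}, as well as the corresponding statement for the twisted universal Gaudin subalgebra. As an application, in Theorem \ref{thm_char} we find the character of $\End\Mc$ when $\Mc$ is induced from a scalar generalized Verma module over $\g$. In Proposition \ref{pro_exotic}, we show that the center of the completed enveloping algebra need not map onto $\End\Mc$, unlike for Verma and Weyl modules \cite{F,FG}. We do not decide whether $\End\Mc$ is always a polynomial algebra.

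\section{Preliminaries}\label{sec_prelim}

In this section, we fix the notation for twisted affine Lie algebras and state the two results on vertex algebras which are needed later.

\subsection{Twisted affine Lie algebra}
Let $\g$ be a complex simple Lie algebra with the Killing form $(\cdot,\cdot)$, and let $\theta$ be an automorphism of $\g$ with $\theta^m=1$. Put $\zeta=e^{2\pi i/m}$ and denote by $\g_n$ the $\zeta^n$-eigenspace of $\theta$. Set
$$
\fL=\bigoplus_{n\in\ZZ}\fL_n,\quad \fL_n=\g_nt^n,\qquad
\fl=\fL_0,\quad \fu=\bigoplus_{n>0}\fL_n,\quad \fu_-=\bigoplus_{n<0}\fL_n,\quad \fp=\fl\oplus\fu .
$$
By \cite[Ch.~8]{Kac}, the pairs $(\fL,\fp)$ exhaust, up to isomorphism, the twisted and untwisted loop algebras with a chosen parahoric subalgebra. The {\em enveloping algebra at the critical level} is the associative algebra $\Uc$ generated by the space $\fL$, subject to the relations
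\begin{equation}\label{rel}
(xt^r)(yt^n)-(yt^n)(xt^r)=[x,y]t^{r+n}-\frac{r}{2m}\,\delta_{r+n,0}\,(x,y).
\end{equation}
A $\Uc$-module is {\em restricted} if each of its vectors is annihilated by $\fL_n$ for all large $n$.

The algebra $\fL$ has the invariant form $(xt^r,yt^n)=\delta_{r+n,0}(x,y)$. As $\theta$ has finite order, it preserves a compact real form of $\g$. Let $x\mapsto x^*$ be the antilinear map which equals $-1$ on this real form, and put $(xt^n)^*=x^*t^{-n}$. Then $[x,y]^*=[y^*,x^*]$, and $\ip{x}{y}=(x,y^*)$ is a positive definite Hermitian form on $\fL$, linear in the first argument. The spaces $\fL_n$ are pairwise orthogonal, the operator $\ad x^*$ is adjoint to $\ad x$, and
\begin{equation}\label{adjoint}
\ip{[x,y^*]}{w}=\ip{x}{[w,y]}\qquad\text{for }x,y,w\in\fL .
\end{equation}
In particular, $\fl$ is reductive and acts semisimply on each $\fL_n$.

\subsection{Affine vertex algebra at the critical level}
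Let $\Vc$ be the universal affine vertex algebra of $\g$ associated with the form $-\frac12(\cdot,\cdot)$. Denote by $|0\rangle$ its vacuum vector and by $x[n]$ the modes of $x\in\g$. Let $\Vc_d$ be the span of the vectors $x_1[-k_1]\cdots x_r[-k_r]|0\rangle$ with $r\leqslant d$ and all $k_i\geqslant1$. We use the Feigin--Frenkel theorem \cite{FF,F} in the following form.

\begin{thm}\label{thm_FF}
For every homogeneous $F\in S(\g)^\g$ of degree $d$, there exists $v_F\in\Vc_d$ such that $x[n]v_F=0$ for all $x\in\g$ and $n\geqslant0$, and the class of $v_F$ in $\Vc_d/\Vc_{d-1}$ is obtained from $F$ by the substitution $x\mapsto x[-1]$.
\end{thm}

For $x\in\g_j$ and $p\in j/m+\ZZ$, write $x_p=xt^{mp}$. The next theorem is due to Li \cite{Li1}; see \cite{Sz} for its use at the critical level. After the substitution $z\mapsto z^m$, it can be stated in the language of quasi modules \cite{Li2}, which is the one adopted in \cite{BKZ}.

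\begin{thm}\label{thm_Li}
Every restricted $\Uc$-module $W$ has a unique structure of twisted $\Vc$-module $Y_W(\cdot,z)\colon\Vc\to\Hom(W,W((z^{1/m})))$ such that $Y_W(x[-1]|0\rangle,z)=\sum_px_pz^{-p-1}$.
\end{thm}

Besides $Y_W(|0\rangle,z)=1$, we only need two special cases of the twisted Jacobi identity. Let $x\in\g_j$, $p\in j/m+\ZZ$, $v\in\Vc$ and $k\geqslant1$. Then
\begin{gather}
[x_p,Y_W(v,z)]=\sum_{i\geqslant0}\binom{p}{i}z^{p-i}\,Y_W(x[i]v,z),\label{comm}\\
\sum_{i\geqslant0}\binom{p}{i}z^{p-i}\,Y_W(x[i-k]v,z)
=\frac{\partial_z^{k-1}x^+(z)}{(k-1)!}\,Y_W(v,z)+Y_W(v,z)\,\frac{\partial_z^{k-1}x^-(z)}{(k-1)!},\label{iter}
\end{gather}
where $x^+(z)=\sum_{n<0}x_{p+n}z^{-n-1}$ and $x^-(z)=\sum_{n\geqslant0}x_{p+n}z^{-n-1}$.

\section{Parahoric vacuum module}\label{sec_vacuum}

In this section, we introduce the vacuum module and its classical invariants, and we show that these invariants are algebraic over an explicit subalgebra.

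Fix an ideal $\fk$ of $\fl$ with $\fk^*=\fk$. The main examples are $\fk=\fl$ and $\fk=0$. Its orthogonal complement $\fk'$ in $\fl$ is also an ideal, so that $[\fk,\fk']=0$. Define
$$
\fa=\fk\oplus\fu,\qquad \fb=\fk'\oplus\fu,\qquad \fc=\fk'\oplus\fu_- .
$$
Then $\fa$ and $\fb$ are ideals of $\fp$, and $\fL=\fc\oplus\fa$ is an orthogonal decomposition into subalgebras. Their elements serve as the creation and the annihilation operators, respectively. Let $\lambda$ be a character of $\fl$, extended to $\fp$ by $\lambda(\fu)=0$. The {\em parahoric vacuum module} is
$$
\Mc=\Uc\Big/\sum_{x\in\fa}\Uc\,(x-\lambda(x)).
$$
Denote by $\vac$ the image of $1$. The module $\Mc$ is restricted, and the map $u\mapsto u\vac$ identifies $U(\fc)$ with $\Mc$. The left ideal above is stable under right multiplication by $\fp$. Hence $\fp$ acts on $\Mc$ by
$$
x\cdot(u\vac)=(xu-ux)\vac .
$$
For $x\in\fa$, this is the operator $x-\lambda(x)$. For $x\in\fl$, it is the adjoint action on $U(\fc)$, which is locally finite and semisimple. The {\em space of invariants} is
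$$
\z(\Mc)=\{v\in\Mc\,:\,x\cdot v=0\text{ for all }x\in\fp\}.
$$

\begin{lem}\label{lem_alg}
For every $v\in\z(\Mc)$, there is a unique $\varphi_v\in\End_\Uc\Mc$ with $\varphi_v(\vac)=v$. The space $\z(\Mc)$ is a subalgebra of $U(\fc)$. If $\fk=\fl$, then $v\mapsto\varphi_v$ is an anti-isomorphism of $\z(\Mc)$ onto $\End_\Uc\Mc$.
\end{lem}

\begin{proof}
The endomorphisms of $\Mc$ correspond to the vectors $v$ with $\fa\cdot v=0$, which gives the first assertion. Let $u,u'\in U(\fc)$ be such that $v=u\vac$ and $v'=u'\vac$ are invariants. The vector $uu'\vac=\varphi_{v'}(v)$ is annihilated by all $x-\lambda(x)$ with $x\in\fa$, and $uu'$ commutes with $\fl$. Since $\fp=\fl+\fa$, it is an invariant. The same formula proves the last assertion, as $\fa=\fp$ in that case.
\end{proof}

Let $\Mc_d=U(\fc)_{\leqslant d}\vac$ be the Poincar\'e--Birkhoff--Witt filtration, with $\Mc_d=0$ for $d<0$. It is preserved by the action of $\fp$, and $\gr\Mc$ is the $\fp$-module $\Sc=S(\fL/\fa)=S(\fc)$. Therefore,
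$$
\gr\z(\Mc)\subseteq\Bc,\qquad\text{where}\quad \Bc=\Sc^\fp .
$$
We call $\Bc$ the algebra of {\em classical invariants}. Apart from the degree, $\Sc$ is graded by the {\em weight}, where $\fL_{-n}$ has weight $n$. The components of fixed degree and weight are finite-dimensional.

A bar will denote the $t$-adic completion. The invariant form identifies $\Sc$ with the algebra of polynomial functions on $\wvr\fb\subset\g[[t]]$. Regard $F\in S(\g)^\g$ as a function on $\g$, and define $F_{(n)}\in\Bc$ by
$$
F(\gamma(t))=\sum_{n\geqslant0}F_{(n)}(\gamma)\,t^n,\qquad\gamma\in\wvr\fb .
$$
Let $\Ac\subseteq\Bc$ be the subalgebra generated by all $F_{(n)}$.

\begin{rem}\label{rem_E6}
In general, $\Ac\neq\Bc$. Let $\theta$ be the diagram involution of $E_6$, and let $m=2$ and $\fk=\fl$. Then $\fl$ is of type $F_4$, and $\fL_{-1}$ is its $26$-dimensional module. The cubic $\fl$-invariant in $S(\fL_{-1})$ belongs to $\Bc$, because $[\fu,\fL_{-1}]\subset\fp$. On the other hand, $\Ac$ is generated in degrees $2,5,6,8,9,12$, so it has no nonzero element of degree $3$.
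\end{rem}

\begin{pro}\label{pro_alg}
Every element of $\Bc$ is algebraic over the field of fractions of $\Ac$.
\end{pro}

\begin{proof}
Let $G$ be the adjoint group of $\g$ and $K=\CC((t^m))$. Galois descent from $\CC((t))$ by means of $\theta$ defines a $K$-form $\mathbb{G}$ of $G$ with the Lie algebra $\wvr\fL$. Up to conjugacy, $\theta=\Ad\mu(\zeta)\circ\sigma$, where $\sigma$ is a diagram automorphism and $\mu$ is a $\sigma$-fixed cocharacter \cite[Ch.~8]{Kac}. Conjugation by $\mu(t)$ identifies $\mathbb{G}(K)$ with the $\sigma$-twisted loop group, and $\wvr\fp$ with the Lie algebra of a parahoric subgroup $P$. We use two standard facts.
\begin{enumerate}
\item[(a)] The affine flag variety $\mathbb{G}(K)/P$ is a countable union of projective varieties, and the projection onto it has sections locally in the \'etale topology \cite{PR}.
\item[(b)] We have $H^1(K,T)=0$ for every torus $T$ over $K$, since $K$ is a perfect field of dimension at most one \cite[Sect.~II.3, III.2]{Se}.
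\end{enumerate}

Let $f\in\Bc$. As $P$ is connected, it preserves $\wvr\fb$ and $f$. Suppose that $\gamma\in\wvr\fb$ is regular semisimple as an element of $\g((t))$, and let
$$
O_\gamma=\{\gamma'\in\wvr\fb\,:\,a(\gamma')=a(\gamma)\text{ for all }a\in\Ac\}.
$$
We claim that $f(O_\gamma)$ is at most countable. Any $\gamma'\in O_\gamma$ is conjugate to $\gamma$ over the algebraic closure of $K$. The conjugating elements form a torsor under the centralizer of $\gamma$, which is a torus. By (b), $\gamma'$ is conjugate to $\gamma$ under $\mathbb{G}(K)$. Thus $f(O_\gamma)$ is the image of the regular function $gP\mapsto f(\Ad(g^{-1})\gamma)$ on the closed subset
$$
\{gP\,:\,\Ad(g^{-1})\gamma\in\wvr\fb\}\subseteq\mathbb{G}(K)/P .
$$
By (a), this subset is a countable union of irreducible projective varieties. The function is constant on each of them, and the claim follows.

Assume now that $f$ is transcendental over $\Ac$. Let $\Delta\in S(\g)^\g$ be the discriminant. The set $\wvr\fb$ is a lattice in a $K$-form of $\g((t))$, so it is Zariski dense in $\g((t))$. Hence some $\Delta_{(n)}$ is nonzero. Choose a basis of $\fc$ and a countable field $k\subset\CC$ which contains the coefficients of $f$, of all $\Delta_{(n)}$, and of all $F_{(n)}$ for $F$ in a finite generating set of $S(\g)^\g$. Let $E$ be the field of rational functions over $k$ in the chosen basis, and let $E_0$ be the subfield generated over $k$ by these $F_{(n)}$. Both fields are countable.

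Fix a $k$-embedding of $E_0$ into $\CC$. All but countably many $c\in\CC$ are transcendental over its image. For each such $c$, the embedding extends to an embedding $E\to\CC$ which sends $f$ to $c$. The images of the basis elements are the coordinates of a point $\gamma_c\in\wvr\fb$ with $f(\gamma_c)=c$ and $\Delta(\gamma_c(t))\neq0$. Thus all $\gamma_c$ are regular semisimple and lie in the same set $O_\gamma$. This contradicts the claim.
\end{proof}

\begin{kor}\label{kor_der}
Let $H$ be a torsion-free $\Bc$-module. Any derivation $\delta\colon\Bc\to H$ which vanishes on $\Ac$ is zero.
\end{kor}

\begin{proof}
For $f\in\Bc$, choose a nonzero polynomial $p$ over $\Ac$ of the least degree with $p(f)=0$. Then $p'(f)\neq0$ and $p'(f)\delta(f)=\delta(p(f))=0$, so $\delta(f)=0$.
\end{proof}

\section{Action of the Feigin--Frenkel center}\label{sec_action}

In this section, we lift the subalgebra $\Ac$, following the pattern of \cite[Sect.~5]{BKZ}. This is the only step in the proof of the main theorem which depends on the level being critical.

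\begin{thm}\label{thm_transport}
Let $F\in S(\g)^\g$ be homogeneous of degree $d$. For every $n\geqslant0$, the coefficient of $z^{n/m-d}$ in the series $Y_\Mc(v_F,z)\vac$ is a central element of the algebra $\z(\Mc)$. It belongs to $\Mc_d$, and its class in $\Mc_d/\Mc_{d-1}$ equals $F_{(n)}$.
\end{thm}

\begin{proof}
Let $Z$ be a coefficient of $Y_\Mc(v_F,z)$. By \eqref{comm} and Theorem \ref{thm_FF}, it is an endomorphism of the $\Uc$-module $\Mc$. The formula \eqref{iter} determines $Y_\Mc$ from the action of $\Uc$ by induction on the conformal weight. Hence $Z$ also commutes with all endomorphisms of $\Mc$. These include the right multiplications by the elements of $\fp$, so that $x\cdot(Z\vac)=Z(x\cdot\vac)=0$ for $x\in\fp$. Thus $Z\vac\in\z(\Mc)$. For $v=u\vac\in\z(\Mc)$ with $u\in U(\fc)$, the two products of $Z\vac$ and $v$ in $U(\fc)$ are $\varphi_v(Z\vac)$ and $uZ\vac$. Both are equal to $Zv$, so $Z\vac$ is central.

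It remains to find the symbol. The space $\g$ is the sum of $\fk$, $\fk'$ and the $\g_j$ with $0<j<m$. For $x$ in these subspaces, we use \eqref{iter} with $p=0$, $p=1$ and $p=j/m$, respectively. Then the coefficients of $x^+(z)$ belong to $\fc$, and those of $x^-(z)$ belong to $\fa$, so they act on $\vac$ by scalars. Apply \eqref{iter} to $\vac$. The vectors $x[i-k]v$ with $i>0$ have smaller conformal weight than $x[-k]v$, so induction on this weight gives
$$
Y_\Mc(w,z)\vac\in\Mc_d((z^{1/m}))\qquad\text{for all }w\in\Vc_d .
$$
If $k=1$ and $v\in\Vc_{d-1}$, then the vectors $x[i-1]v$ with $i>0$ lie in $\Vc_{d-1}$. Hence
$$
Y_\Mc(x[-1]v,z)\vac\equiv z^{-p}x^+(z)\,Y_\Mc(v,z)\vac\pmod{\Mc_{d-1}} .
$$
As a function of $\gamma\in\wvr\fb$, the series $z^{-p}x^+(z)$ equals $z^{-1}(x,\gamma(z^{1/m}))$. By Theorem \ref{thm_FF}, the class of $Y_\Mc(v_F,z)\vac$ modulo $\Mc_{d-1}$ is therefore $z^{-d}F(\gamma(z^{1/m}))$.
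\end{proof}

\section{First cohomology of the parahoric subalgebra}\label{sec_coh}

In this section, we show that the space which contains the obstructions to lifting has no torsion. We use the Hodge-theoretic method of \cite{FGT}, which was adapted to twisted and parahoric algebras in \cite{Sl}. Only cohomological degree one is needed, and there the relevant identity has a short direct proof for all $\theta$ and $\fk$.

Let $\pi\colon\fL\to\fc$ be the projection along $\fa$. For $x\in\fL$, denote by $R_x$ the derivation of $\Sc$ which extends the operator $\pi\circ\ad x$ on $\fc$. For $x\in\fp$, this is the action considered above. By a {\em cochain} we mean an $\fl$-equivariant linear map $c\colon\fu\to\Sc$ which vanishes on $\fL_n$ for all large $n$. It is a {\em cocycle} if
$$
R_xc(y)-R_yc(x)=c([x,y])\qquad\text{for all }x,y\in\fu .
$$
The {\em coboundaries} are the cocycles $x\mapsto R_xf$ with $f\in\Sc^\fl$. The quotient of cocycles by coboundaries is a $\Bc$-module, which we denote by $H^1$.

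Choose an orthonormal basis $\{e_a\}$ of $\fu$ with $e_a\in\fL_{n_a}$, and an orthonormal basis $\{h_i\}$ of $\fl$ which is a union of bases of $\fk$ and $\fk'$. Together, they provide orthonormal bases $X$ of $\fa$ and $Y$ of $\fb$. The algebra $\Sc$ is the polynomial algebra in the variables $y^*$ with $y\in Y$. Equip it with the Hermitian inner product such that $\|1\|=1$ and $\partial_y=\partial/\partial y^*$ is adjoint to multiplication by $y^*$. Since $\pi$ is an orthogonal projection, $R_{x^*}$ is adjoint to $R_x$.

For a cochain $\omega$ and $x\in X$, put
$$
\omega_a=\omega(e_a),\qquad N_{ab}=R_{e_a}\omega_b-\omega([e_a,e_b]),\qquad
\iota_x\omega=\sum_{y\in Y}y^*\,\omega([x,y]).
$$
The last expression makes sense because $[\fa,\fb]\subset\fu$. Only finitely many of the elements $\omega_a$, $N_{ab}$ and $\iota_x\omega$ are nonzero, and all sums below are finite.

\begin{lem}\label{lem_nakano}
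Every cochain $\omega$ satisfies
\begin{equation}\label{nakano}
\Big\|\sum_aR_{e_a^*}\omega_a\Big\|^2=\sum_{a,b}\ip{N_{ab}}{N_{ba}}+\sum_{x\in X}\|\iota_x\omega\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Introduce the sums
\begin{align*}
\Sigma_1&=\sum_{a,b}\ip{R_{e_a}\omega_b}{R_{e_b}\omega_a}, &
\Sigma_2&=\sum_{a,b}\ip{R_{e_a}\omega_b}{\omega([e_a,e_b])},\\
\Sigma_3&=\sum_{a,b}\|\omega([e_a,e_b])\|^2, &
\Sigma_4&=\sum_{i,a}\|\omega([h_i,e_a])\|^2,
\end{align*}
and
$$
\Sigma_5=\sum_{x\in X}\sum_{y,y'\in Y}\ip{\partial_{y'}\omega([x,y])}{\partial_y\omega([x,y'])}.
$$
Expanding the first term on the right-hand side of \eqref{nakano}, we get
\begin{equation}\label{n1}
\sum_{a,b}\ip{N_{ab}}{N_{ba}}=\Sigma_1+\Sigma_2+\wvr{\Sigma_2}-\Sigma_3 .
\end{equation}
Next, $[\fk,\fk']=0$ implies $\sum_{x\in X,\,y\in Y}\|\omega([x,y])\|^2=\Sigma_3+\Sigma_4$. Hence the relation $[\partial_{y'},y^*]=\delta_{yy'}$ gives
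\begin{equation}\label{n2}
\sum_{x\in X}\|\iota_x\omega\|^2=\Sigma_3+\Sigma_4+\Sigma_5 .
\end{equation}

The left-hand side of \eqref{nakano} equals
\begin{equation}\label{n3}
\Sigma_1+\sum_{a,b}\ip{[R_{e_b},R_{e_a^*}]\omega_a}{\omega_b}.
\end{equation}
Since $\ad e_a^*$ preserves $\fc$, the derivation $\Theta_{ab}=[R_{e_b},R_{e_a^*}]-R_{[e_b,e_a^*]}$ sends $w\in\fc$ to $\pi[e_a^*,(1-\pi)[e_b,w]]$. By \eqref{adjoint} and the invariance of the form,
$$
(1-\pi)[e_b,y'^*]=\sum_{x\in X}\ip{e_b}{[x,y']}\,x,\qquad
\pi[e_a^*,x]=\sum_{y\in Y}\ip{[x,y]}{e_a}\,y^* .
$$
Therefore,
$$
\Theta_{ab}=\sum_{x\in X}\sum_{y,y'\in Y}\ip{[x,y]}{e_a}\ip{e_b}{[x,y']}\,y^*\partial_{y'},
\qquad\text{so that}\qquad
\sum_{a,b}\ip{\Theta_{ab}\omega_a}{\omega_b}=\Sigma_5 .
$$

It remains to compute $\sum_{a,b}\ip{R_{[e_b,e_a^*]}\omega_a}{\omega_b}$. We split $[e_b,e_a^*]$ into its components in $\fu$, $\fl$ and $\fu_-$. Let $w$ be one of the basis elements $e_c$ or $h_i$. By \eqref{adjoint}, the coefficient of $w$ in $[e_b,e_a^*]$ is $\ip{e_b}{[w,e_a]}$, so its contribution is $\sum_a\ip{R_w\omega_a}{\omega([w,e_a])}$. Thus the components in $\fu$ contribute $\Sigma_2$. The components in $\fl$ contribute $\Sigma_4$, by the $\fl$-equivariance of $\omega$. The components in $\fu_-$ contribute $\wvr{\Sigma_2}$, because $[e_b,e_a^*]^*=[e_a,e_b^*]$. We conclude that \eqref{n3} equals $\Sigma_1+\Sigma_2+\wvr{\Sigma_2}+\Sigma_4+\Sigma_5$, which is the sum of \eqref{n1} and \eqref{n2}.
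\end{proof}

\begin{pro}\label{pro_tf}
The $\Bc$-module $H^1$ is torsion free.
\end{pro}

\begin{proof}
Equip the space of cochains with the inner product $\sum_an_a^{-1}\ip{c(e_a)}{c'(e_a)}$. For fixed $d$ and $N$, the cochains which send every $\fL_n$ to elements of degree $d$ and weight $N-n$ form a finite-dimensional space. The space of all cochains is the orthogonal direct sum of these spaces, and the cocycles and the coboundaries decompose accordingly. Hence $H^1$ is isomorphic to the space $\mathcal{H}$ of cocycles which are orthogonal to all coboundaries.

Let $c$ be a cocycle, and define the cochain $\omega$ by $\omega_a=c(e_a)/n_a$. The inner product of $c$ with the coboundary of $f\in\Sc^\fl$ is $\ip{\sum_aR_{e_a^*}\omega_a}{f}$. The element $\sum_aR_{e_a^*}\omega_a$ is $\fl$-invariant, so it vanishes if and only if $c\in\mathcal{H}$. On the other hand, since $[e_a,e_b]\in\fL_{n_a+n_b}$, the cocycle condition takes the form $n_bN_{ab}=n_aN_{ba}$. Thus \eqref{nakano} becomes
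$$
\Big\|\sum_aR_{e_a^*}\omega_a\Big\|^2=\sum_{a,b}\frac{n_b}{n_a}\,\|N_{ab}\|^2+\sum_{x\in X}\|\iota_x\omega\|^2 .
$$
Therefore, $c$ belongs to $\mathcal{H}$ if and only if all $N_{ab}$ and all $\iota_x\omega$ vanish.

These conditions are preserved when $c$ is multiplied by an element of $\Bc$. Hence $\mathcal{H}$ is a $\Bc$-submodule of the space of cochains, and the isomorphism $\mathcal{H}\to H^1$ is $\Bc$-linear. The space of cochains is torsion free because $\Sc$ is a domain.
\end{proof}

\section{Invariants of the parahoric vacuum module}\label{sec_inv}

We now combine the three preceding sections to prove the main result. It holds for all choices of $\theta$, $\fk$ and $\lambda$. We then apply it to the modules induced from generalized Verma modules.

\begin{thm}\label{thm_main}
\begin{enumerate}
\item We have $\gr\z(\Mc)=\Bc$.
\item The algebra $\z(\Mc)$ is commutative.
\end{enumerate}
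\end{thm}

\begin{proof}
(1) Let $f\in\Bc$ be homogeneous of degree $d$, and let $r\geqslant1$. An {\em $r$-lift} of $f$ is an $\fl$-invariant vector $v\in\Mc_d$ such that its class in $\Mc_d/\Mc_{d-1}$ is $f$ and $\fu\cdot v\subset\Mc_{d-r}$. For $r>d$, an $r$-lift is an invariant. Hence it suffices to prove, by induction on $r$, that all homogeneous elements of $\Bc$ have $r$-lifts. For $r=1$, this follows from the semisimplicity of the action of $\fl$.

Assume that the statement holds for some $r$. For an $r$-lift $v$ of $f$, define
$$
c_v(x)=x\cdot v+\Mc_{d-r-1}\in\Mc_{d-r}/\Mc_{d-r-1}\subset\Sc,\qquad x\in\fu .
$$
This is a cocycle. We proceed in three steps.

First, the class of $c_v$ in $H^1$ depends only on $f$. The difference $w$ of two $r$-lifts is an $\fl$-invariant vector of $\Mc_{d-1}$ with $\fu\cdot w\subset\Mc_{d-r}$. We have to show that the cocycle $c_w$, defined by the same formula, is a coboundary. Suppose that $w\in\Mc_j$ with $d-r<j\leqslant d-1$. Then the class of $w$ in $\Mc_j/\Mc_{j-1}$ belongs to $\Bc$, so it has an $r$-lift $w'$. Since $\fu\cdot w'\subset\Mc_{j-r}\subset\Mc_{d-r-1}$, replacing $w$ by $w-w'\in\Mc_{j-1}$ does not change $c_w$. After finitely many such steps, we arrive at $w\in\Mc_{d-r}$. Then $c_w$ is the coboundary of the class of $w$ in $\Mc_{d-r}/\Mc_{d-r-1}$. Thus we obtain a linear map
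$$
\delta\colon\Bc\to H^1,\qquad f\mapsto[c_v].
$$

Secondly, $\delta$ is a derivation. Let $v=u\vac$ and $v'=u'\vac$, where $u,u'\in U(\fc)$, be $r$-lifts of elements $f$ and $f'$ of degrees $d$ and $d'$. The vector $uv'$ is $\fl$-invariant, and its class modulo $\Mc_{d+d'-1}$ is $ff'$. Let $x\in\fu$. The commutator $[x,u]\in\Uc$ has degree at most $d$, so the Poincar\'e--Birkhoff--Witt theorem gives
$$
[x,u]=u_0+\sum_{i\geqslant1}u_i\,(x_i-\lambda(x_i)),
$$
where $u_0\in U(\fc)$, $x_i\in\fa$, and the elements $u_i\in\Uc$ with $i\geqslant 1$ have degree at most $d-1$. We have $u_0\vac=x\cdot v$. Hence $u_0$ has degree at most $d-r$, and its class in this degree is $c_v(x)$. Now
$$
x\cdot(uv')=u_0v'+u\,(x\cdot v')+\sum_{i\geqslant1}u_i\,(x_i\cdot v').
$$
Since $\fa\cdot v'\subset\Mc_{d'-r}$, the last sum belongs to $\Mc_{d+d'-r-1}$. Therefore, $uv'$ is an $r$-lift of $ff'$ and $c_{uv'}=f'c_v+fc_{v'}$.

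Finally, by Theorem \ref{thm_transport}, the homogeneous generators of $\Ac$ have lifts which are invariants. Hence $\delta$ vanishes on $\Ac$. Proposition \ref{pro_tf} and Corollary \ref{kor_der} imply that $\delta=0$. Thus, for an $r$-lift $v$ of any homogeneous $f\in\Bc$ of degree $d$, the cocycle $c_v$ is the coboundary of an element of $\Sc^\fl$ of degree $d-r$. Represent this element by an $\fl$-invariant vector $w\in\Mc_{d-r}$. Then $v-w$ is an $(r+1)$-lift of $f$, which completes the induction.

\noindent(2) Suppose that $v\in\z(\Mc)$ is not central. The integers $\deg[v,w]-\deg w$, where $w\in\z(\Mc)$ and $[v,w]\neq0$, are bounded above by $\deg v$. Let $j$ be the largest of them. Then $\ad v$ induces a nonzero derivation of degree $j$ of the algebra $\gr\z(\Mc)=\Bc$. It vanishes on $\Ac$, because the lifts in Theorem \ref{thm_transport} are central. As $\Bc$ is a domain, this contradicts Corollary \ref{kor_der}.
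\end{proof}

For $\fk=\fl$, Theorem \ref{thm_main} and Lemma \ref{lem_alg} give \eqref{main_intro}. The choices $\fk=\fl$ and $\fk=0$ yield the twisted Feigin--Frenkel center and the twisted universal Gaudin subalgebra, respectively; cf.\ \cite{PY1,PY2}.

\begin{kor}\label{kor_twisted}
For every automorphism $\theta$ of finite order, the enveloping algebras of $(t^{-1}\g[t^{-1}])^\theta$ and $\g[t^{-1}]^\theta$ contain commutative subalgebras whose associated graded algebras are $S(\fL/\fp)^\fp$ and $S(\fL/\fu)^\fp$, respectively.
\end{kor}

Let $\fq\subseteq\g$ be a parabolic subalgebra with a Levi factor $\fl$, and let $d_1,\ldots,d_\ell$ be the degrees of the basic invariants of $\fl$. Here $\ell$ is the rank of $\g$, and the center of $\fl$ contributes the degrees equal to $1$. For a character $\lambda$ of $\fl$, let $N_\lambda=U(\g)\ot_{U(\fq)}\CC_\lambda$ be the scalar generalized Verma module. Consider the untwisted affine Lie algebra in a loop variable $s$, and let $\widehat N_\lambda$ be its module of critical level induced from $N_\lambda$, with $s\g[s]$ acting on $N_\lambda$ by zero. We grade it by $\deg N_\lambda=0$ and $\deg xs^{-n}=n$.

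\begin{thm}\label{thm_char}
For all $\fq$ and $\lambda$, the algebra $\End\widehat N_\lambda$ is commutative, and
\begin{equation}\label{char}
\sum_{n\geqslant0}\dim(\End\widehat N_\lambda)_n\,q^n=\prod_{i=1}^\ell\prod_{n\geqslant d_i}\frac1{1-q^n}.
\end{equation}
\end{thm}

\begin{proof}
Choose a $\ZZ$-grading $\g=\bigoplus_j\g(j)$ with $\g(0)=\fl$ and $\bigoplus_{j\geqslant0}\g(j)=\fq$. Let $m$ exceed all $j$ with $\g(j)\neq0$, and let $\theta$ act on $\g(j)$ by $\zeta^j$. The map $xs^n\mapsto xt^{mn+j}$, where $x\in\g(j)$, identifies $\g[s,s^{-1}]$ with $\fL$ and $\fq+s\g[s]$ with $\fp$. The cocycle in \eqref{rel} differs from the untwisted one by a coboundary, which only shifts the character of $\fl$. Thus $\widehat N_\lambda$ is one of the modules $\Mc$ with $\fk=\fl$. On $\fl$-invariants, the weight is $m$ times the degree with respect to $s$. By Theorem \ref{thm_main}, it remains to find the dimensions of the weight components of $\Bc$.

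Let $\fl_0$ be the center of $\fl$. We first show that every $\fp$-invariant polynomial on $\wvr\fu$ extends to a $\fp$-invariant polynomial on $\fl_0\oplus\wvr\fu$. Connect the ideals $[\fl,\fl]$ and $\fl$ by a chain of ideals, adding one element $h=h^*\in\fl_0$ at a time. Such a step replaces the corresponding algebra $\Sc$ by $\Sc/h\Sc$, where $h$ is a nonzero invariant in $\Sc$. Represent an invariant of $\Sc/h\Sc$ by $f\in\Sc^\fl$. The coboundary of $f$ equals $hc$ for a cocycle $c$. By Proposition \ref{pro_tf}, $c$ is the coboundary of some $f'\in\Sc^\fl$. Then $f-hf'$ is an invariant of $\Sc$ with the required image.

For $\nu\in\fl_0$, let $\Bc(\nu)$ be the algebra of $\fp$-invariant polynomials on the affine space $\nu+\wvr\fu$. It is graded by the weight, and $\Bc(0)=\Bc$. Its component of a fixed weight is the kernel of a finite matrix whose entries are polynomials in $\nu$. Hence its dimension for generic $\nu$ is at most its dimension for $\nu=0$. The opposite inequality follows from the previous paragraph, since the extensions of a basis remain linearly independent for generic $\nu$. We may therefore replace $\Bc$ by $\Bc(\nu)$, where the centralizer of $\nu$ in $\g$ is $\fl$.

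For such $\nu$, we have $\fu=s\fl[s]\oplus\fm$, where $\ad\nu$ is invertible on $\fm=[\nu,\fu]$. Consider the map
$$
\wvr\fm\times s\fl[[s]]\to\nu+\wvr\fu,\qquad(x,\eta)\mapsto e^{\ad x}(\nu+\eta).
$$
For $n>0$, its component in $\fL_n$ equals $[x_n,\nu]+\eta_n$ plus a polynomial in the lower components of $x$ and $\eta$. Hence it induces an isomorphism of the algebras of polynomial functions, which preserves the weight. Solving degree by degree, we also get $P=\exp(\wvr\fm)\,P_\fl$, where $P_\fl\subseteq P$ is the connected subgroup with the Lie algebra $\fl[[s]]$. This subgroup fixes $\nu$. Therefore, a polynomial in $(x,\eta)$ is $P$-invariant if and only if it is a $P_\fl$-invariant polynomial in $\eta$ alone. By \cite{RT} (see also \cite[Sect.~3.4]{F}), these invariants are freely generated by the coefficients of $s^n$, $n\geqslant d_i$, in the series $F_i(\eta(s))$, where $F_1,\ldots,F_\ell$ are the basic invariants of $\fl$. This gives \eqref{char}.
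\end{proof}

For $\fq=\g$ and for a Borel subalgebra, \eqref{char} recovers the known characters. In these two cases, all endomorphisms come from the center of the completed enveloping algebra \cite{F}. We finish by showing that this fails in general. In particular, the elements of Theorem \ref{thm_transport} need not generate $\z(\Mc)$.

\begin{pro}\label{pro_exotic}
Let $\g=\mathfrak{so}_8$, let $\fq$ be the standard parabolic subalgebra with the Levi factor $\fl=\mathfrak{gl}_3\oplus\mathfrak{so}_2$, and let $\lambda=(-2,-2,-2,0)$ in the standard basis $\varepsilon_1,\ldots,\varepsilon_4$. Then $\widehat N_\lambda$ has an endomorphism of degree one which is not given by any central element of the completed enveloping algebra.
\end{pro}

\begin{proof}
We have $\lambda+\rho=(1,0,-1,0)$. The roots of the nilradical of $\fq$ which pair positively with this weight are $\varepsilon_1+\varepsilon_2$ and $\varepsilon_1\pm\varepsilon_4$. The corresponding reflections send it to $(0,-1,-1,0)$ and $(0,0,-1,\mp1)$, which are singular for $\fl$. By Jantzen's criterion \cite[Sect.~9.13]{H}, the module $N_\lambda$ is irreducible.

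By \eqref{char}, the invariants of degree one form a two-dimensional subspace of $\g s^{-1}\ot N_\lambda\cong\g\ot N_\lambda$. Let $w=\sum_ix_i\ot w_i$ be a nonzero invariant, where $\{x_i\}$ is a basis of $\g$. The span of the vectors $w_i$ is $\fq$-stable, so it contains a singular vector. By irreducibility, it contains $\vac$. Hence the component of $w$ in $\g\ot\vac$ is nonzero. This component lies in the center of $\fl$, which is spanned by $H_1+H_2+H_3$ and $H_4$, where $\{H_i\}$ is the basis dual to $\{\varepsilon_i\}$. Comparing the dimensions, we find an invariant in which $H_4\ot\vac$ has a nonzero coefficient.

Let $Z$ be a central element of the completed enveloping algebra. By considering its action on the module induced from $U(\g)$, we see that the degree one component of $Z\vac$ is obtained by applying an element of $(\g\ot U(\g))^\g$ to $\vac$. By Kostant's theorem \cite{Ko}, this space is generated over the center of $U(\g)$ by the symmetrized differentials of the basic invariants $\tr x^2$, $\tr x^4$, $\tr x^6$ and the Pfaffian. It suffices to show that none of these four generators contributes to the coefficient of $H_4\ot\vac$.

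The first three generators are fixed by the diagram automorphism which changes the sign of $H_4$. It preserves $\fq$ and $\lambda$, so their contribution is zero. In the fourth generator, the coefficient of $H_4$ is proportional to the symmetrized Pfaffian of $\mathfrak{so}_6$. This is a central element of $U(\mathfrak{so}_6)$ of degree three, which changes sign under the diagram automorphism of $\mathfrak{so}_6$. Hence it acts on a highest weight vector of weight $(\lambda_1,\lambda_2,\lambda_3)$ by a multiple of $(\lambda_1+2)(\lambda_2+1)\lambda_3$. This vanishes for $\lambda_1=-2$.
\end{proof}

\end{document}
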